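\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}

\title{Likelihood Asymptotics of Stochastic Heat Equations\\ Observed on a Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how accurately the diffusivity and the volatility of a stochastic heat equation can be estimated from its values on a space-time grid. In every space dimension, and with no relation between the two mesh sizes, we show that the model is locally asymptotically normal with a nondiagonal rate matrix and that the maximum likelihood estimator is efficient. For space-time white noise, this closes the logarithmic gap between the upper and lower bounds of Hildebrandt and Trabs and gives the sharp constants. These constants persist under an unknown nonlinear reaction term. In higher dimensions, the optimal rate undergoes phase transitions as the solution becomes smoother.
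\end{abstract}

\bigskip
\noindent\emph{Keywords:} Christoffel function; high-frequency data; local asymptotic normality; minimax rate; stochastic partial differential equation; Toeplitz matrix

\section{Introduction}

The coefficients of a parabolic stochastic partial differential equation (SPDE) can often be recovered from one solution on a bounded time interval. The basic example is the stochastic heat equation
\begin{equation}\label{eq:she}
dY_t=\vt\nabla^2Y_t\,dt+\sigma(-\nabla^2)^{-\alpha/2}\,dW_t\qquad\text{on }(0,1)^d
\end{equation}
with Dirichlet boundary conditions. Here $W$ is a cylindrical Brownian motion, $\vt$ is the diffusivity, $\sigma$ is the volatility, and $\alpha\ge0$ damps the noise. Likelihood theory is classical when Fourier modes are observed continuously in time \citep{HR95}. Optimal rates are also known for local averages \citep{AR21,ATW24}, and \citet{PR25} give lower bounds for continuous observations with noise.

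Data usually consist of point values on a grid with time step $\Delta$, spatial step $\delta$ and time horizon $T$. \citet{M03} developed likelihood inference for fixed steps and $T\to\infty$. When the steps shrink, estimation has relied on realized variations; see \citet{CH20}, \citet{BT20}, \citet{C20} and \citet{BB23}, and, for \eqref{eq:she} in higher dimensions, \citet{TKU23} and \citet{B24}. For $d=1$ and $\alpha=0$, temporal variations reveal only $\sigma^2/\sqrt\vt$ and spatial variations only $\sigma^2/\vt$. \citet{HT21} showed that the pair $(\sigma^2,\vt)$ can be estimated at the rate
\begin{equation}\label{eq:HT}
T^{-1/2}\bigl(\delta^{3/2}\vee\Delta^{3/4}\bigr),
\end{equation}
which in general is slower than the inverse square root of the sample size. For fixed $T$, they proved a matching lower bound when $\Delta\gtrsim\delta^2$. When $\Delta/\delta^2\to0$, their lower bound is smaller than \eqref{eq:HT} by a logarithmic factor. This left open the optimal rate in the latter regime and the smallest asymptotic variance in every regime. To our knowledge, no lower bound is available for high-frequency grid data in dimension $d\ge2$.

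We answer these questions in Theorem~\ref{thm:main}, which establishes local asymptotic normality (LAN) and the efficiency of the maximum likelihood estimator (MLE). The approach is taken from \citet{CM25}. They treat high-frequency data as a triangular array of stationary Gaussian series, approximate Toeplitz traces by spectral integrals although the spectral densities are not uniformly integrable, and restore a regular Fisher information by a nondiagonal rate matrix, a device due to \citet{BF18}. For other recent work on LAN under fixed-domain sampling, see \citet{SW26}. Two new difficulties arise for SPDEs.

First, a sine transform turns the grid data into a growing number of time series. At most frequencies, aliasing makes a change of $\vt$ almost indistinguishable from a change of $\sigma^2$. The information that separates the two parameters is what survives this cancellation, and power-law bounds on the spectral density and its derivatives do not detect it. We quantify the cancellation by Poisson summation.

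Second, the surviving information may be an arbitrarily small power of the sample size. The error of the trace approximation must therefore be small \emph{relative to the centered score}. Theorem~\ref{thm:trace} provides such a bound. Its proof uses Christoffel functions and comparison with nearly extremal polynomials, in the spirit of \citet{MNT91} and \citet{L09}.

We give three applications. Corollary~\ref{cor:white} shows that \eqref{eq:HT} is the exact minimax rate and computes the optimal variances. Corollary~\ref{cor:dim} treats $d\ge2$, where the direct analogue of \eqref{eq:HT} is correct for rough solutions but can be improved for smoother ones. Corollary~\ref{cor:reaction} extends LAN and efficiency to reaction--diffusion equations, for which \citet{HT23} studied estimators based on realized variations.

Section~\ref{sec:main} states the main result and Section~\ref{sec:appl} the applications. Appendix~\ref{app:spec} lists the bounds on the spectral density, Appendix~\ref{app:cor} proves the corollaries, Appendix~\ref{app:tools} states the technical tools, and Appendix~\ref{app:proofs} contains the remaining proofs.

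\section{LAN Property of the Discretely Observed Heat Equation}\label{sec:main}

Let $e_\ell(y)=2^{d/2}\prod_i\sin(\pi\ell_iy_i)$ for $\ell\in\mathbb N^d$. The stationary solution of \eqref{eq:she} is $Y_t(y)=\sum_\ell Y_\ell(t)e_\ell(y)$, where the $Y_\ell$ are independent stationary Ornstein--Uhlenbeck processes,
\[
dY_\ell=-\vt|\pi\ell|^2Y_\ell\,dt+\sigma|\pi\ell|^{-\alpha}\,dW_\ell .
\]

\begin{assumption}[Model]\label{ass:model}
The exponent $\alpha\ge0$ is known, and $\nu=\alpha+1-d/2\in(0,1)$. If $\alpha=0$, so that $d=1$, the observed field is $X_t(y)=e^{-\kappa y/2}Y_t(y)$ and the unknown parameter is $\theta=(\log\sigma^2,\log\vt,\kappa)^\top$. If $\alpha>0$, then $X=Y$ and $\theta=(\log\sigma^2,\log\vt)^\top$, and all terms involving $\kappa$ below are to be deleted.
\end{assumption}

The number $\nu$ is the spatial H\"older index of $Y$. The parameter $\kappa$ accounts for the transport term in the model of \citet{BT20} and \citet{HT21}; see Section~\ref{sec:reaction}.

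\begin{assumption}[Sampling]\label{ass:sampling}
We observe $X_{i\Delta}(k\delta)$ for $i=1,\dots,N$ and $k\in\J=\{1,\dots,L-1\}^d$, where $\delta=1/L$. Both $\Delta$ and $\delta$ tend to zero, and $T=N\Delta$ is bounded away from zero.
\end{assumption}

We index the experiments by the sample size $n=N(L-1)^d$ and write $l_n(\theta)$ for the log-likelihood. Put $\rho=\Delta/\delta^2$ and $r=\vt\rho$. No condition is imposed on $\rho$.

As in \citet{HT21}, we use the orthonormal vectors $u_j=(\delta^{d/2}e_j(k\delta))_{k\in\J}$, $j\in\J$. On the grid, $e_\ell$ either vanishes or equals $\pm\delta^{-d/2}u_j$, where $j$ is determined by $\pi\delta\ell_i\in\pm\pi\delta j_i+2\pi\Z$ for all $i$. Hence the coordinates of $(Y_{i\Delta}(k\delta))_k$ in this basis are independent stationary series. With $\xi=\pi\delta j$ and $\xi_p=\xi+2\pi p$, the $j$th series has the autocovariance
\[
\frac{\sigma^2\delta^{2\nu}}{\vt}\sum_{p\in\Z^d}\frac{e^{-r|\xi_p|^2|h|}}{2|\xi_p|^{2+2\alpha}}
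=\frac{\sigma^2\delta^{2\nu}}{2\pi\vt}\int_{-\pi}^\pi e^{ih\omega}F_r(\omega,\xi)\,d\omega
\]
at lag $h$, where, with $\omega_q=\omega+2\pi q$,
\begin{equation}\label{eq:F}
F_r(\omega,\xi)=\sum_{q\in\Z}\sum_{p\in\Z^d}\frac{r|\xi_p|^{-2\alpha}}{\omega_q^2+r^2|\xi_p|^4}.
\end{equation}
Let $\mu$ be the product of $N\,d\omega/(2\pi)$ on $[-\pi,\pi]$ and the counting measure on $\J$, so that $\mu$ has mass $n$. At the true parameter $\theta_0$, define
\begin{equation}\label{eq:V}
\varphi=r\,\partial_r\log F_r,\qquad
\bar\varphi=\frac1n\int\varphi\,d\mu,\qquad
V_n=\int(\varphi-\bar\varphi)^2\,d\mu,\qquad \gamma_n=1-\bar\varphi .
\end{equation}
The rate matrix $R_n$ is given by
\begin{equation}\label{eq:R}
R_n^{-1}=\begin{pmatrix}\sqrt{n/2}&0&0\\0&\sqrt{V_n/2}&0\\0&0&\sqrt{n/24}\end{pmatrix}
\begin{pmatrix}1&-\gamma_n&-1/2\\0&1&0\\0&0&1\end{pmatrix}.
\end{equation}
The order of $V_n$ will turn out to be
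\begin{equation}\label{eq:m}
m_n=\begin{cases}
T\Delta^{-1-d/2}&\text{if }\Delta\ge\delta^2,\\
T\delta^{-3}&\text{if }\Delta<\delta^2,\ \alpha=0,\\
\displaystyle T\int_0^{1/\Delta}\sum_{j\in\J}\bigl(1\wedge\delta^{-d}x^{\nu-1}|j|^{-2\alpha}\bigr)^2dx&\text{if }\Delta<\delta^2,\ \alpha>0.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:model} and \ref{ass:sampling} hold. Let $\Theta$ be a compact set with $\theta_0$ in its interior, and let $\widehat\theta_n$ maximize $l_n$ over $\Theta$.
\begin{enumerate}
\item[(i)] We have $V_n\asymp m_n\to\infty$. There are random vectors $Z_n$ such that, under $\P^n_{\theta_0}$ and for every $b>0$,
\begin{equation}\label{eq:LAN}
Z_n\stackrel{d}{\longrightarrow}Z\sim\mathcal N(0,I),\qquad
\sup_{|h|\le b}\Bigl|l_n(\theta_0+R_nh)-l_n(\theta_0)-h^\top Z_n+\tfrac12|h|^2\Bigr|\stackrel{\P}{\longrightarrow}0 .
\end{equation}
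\item[(ii)] Under $\P^n_{\theta_0}$, we have $R_n^{-1}(\widehat\theta_n-\theta_0)=Z_n+o_\P(1)$.
\item[(iii)] Let $\mathsf w\ge0$ be a continuous, symmetric, quasi-convex loss of polynomial growth. Every sequence of estimators $\widetilde\theta_n$ satisfies
\begin{equation}\label{eq:minimax}
\lim_{b\to\infty}\liminf_{n\to\infty}\sup_{|R_n^{-1}(\theta-\theta_0)|\le b}
\E_\theta\,\mathsf w\bigl(R_n^{-1}(\widetilde\theta_n-\theta)\bigr)\ge\E\,\mathsf w(Z),
\end{equation}
and equality holds for $\widehat\theta_n$.
\end{enumerate}
\end{theorem}

Thus the optimal variance for $\log\vt$ is $2/V_n$, while $\kappa$ and the combination $\log\sigma^2-\gamma_n\log\vt-\kappa/2$ are estimated at the rate $n^{-1/2}$. The theorem concerns the full grid and a known $\alpha$. Its lower bound remains valid for every subset of the grid, but we do not claim that the constants are then sharp.

\section{Applications}\label{sec:appl}

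The proofs for this section are in Appendix~\ref{app:cor}.

\subsection{Space-Time White Noise}

For $w>0$, let
\begin{equation}\label{eq:S}
S(w,\xi)=w^{1+\nu}\sum_{p\in\Z^d}\frac{|\xi_p|^{-2\alpha}}{w^2+|\xi_p|^4}.
\end{equation}
For $d=1$ and $\alpha=0$, define the positive constants
\[
c_0=\frac1{\pi^2}\int_0^\pi\!\!\int_0^\infty\bigl(w\,\partial_w\log S(w,\xi)\bigr)^2dw\,d\xi,\qquad
c_\infty=\frac{3\,(2\zeta(3/2)-\zeta(5/2))}{16\sqrt{2\pi}}\approx0.290,
\]
where $\zeta$ is the Riemann zeta function.

\begin{corollary}\label{cor:white}
Let $d=1$ and $\alpha=0$. The local minimax rate for $(\sigma^2,\vt)$ is \eqref{eq:HT}, whether or not $\kappa$ is known. More precisely:
\begin{enumerate}
\item[(i)] If $\Delta/\delta^2\to0$, then $V_n\sim c_0\vt T\delta^{-3}$, and $\gamma_n$ may be replaced by $\frac12$ in \eqref{eq:R}.
\item[(ii)] If $\Delta/\delta^2\to\rho_\infty\in(0,\infty)$, then $V_n/n$ converges to the variance of $r\partial_r\log F_r$ at $r=\vt\rho_\infty$ under the uniform distribution on $[-\pi,\pi]\times[0,\pi]$.
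\item[(iii)] If $\Delta/\delta^2\to\infty$, then $V_n\sim c_\infty\vt^{-1/2}T\Delta^{-3/2}$, and $\gamma_n$ may be replaced by $1$ in \eqref{eq:R}.
\end{enumerate}
\end{corollary}

The lower bound of \citet{HT21} is stated for the sites $b+k(1-2b)/M$, $k=0,\dots,M$, with rational $b\in[0,\frac12)$. These lie on a grid with $L\asymp M$. Corollary~\ref{cor:white} therefore removes the logarithm for these designs as well.

\subsection{Higher Space Dimensions}

In dimension $d$, the analogue of \eqref{eq:HT} would be the information $T(\Delta\vee\delta^2)^{-1-d/2}$. By \eqref{eq:m}, this is correct when $\Delta\ge\delta^2$. For finer time steps, the answer depends on $\nu$.

\begin{corollary}\label{cor:dim}
Let $d\ge2$, $\Delta<\delta^2$ and $z=\Delta^{1-\nu}\delta^{-d}$. The local minimax rate for $(\sigma^2,\vt)$ is $m_n^{-1/2}$, and
\[
m_n\asymp\begin{cases}
T\delta^{-d-2}&\text{if }\nu<\frac2{d+2},\\[2pt]
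\min\{Nz^{d/(2\alpha)},\,T\delta^{-d/(1-\nu)}\}&\text{if }\frac2{d+2}<\nu<\frac12,\\[2pt]
\min\{Nz^{d/(2\alpha)},\,Nz^2\}&\text{if }\nu>\frac12 .
\end{cases}
\]
\end{corollary}

The two critical values of $\nu$ are covered by \eqref{eq:m}. For $\nu>\frac12$ and $z\le1$, the information is of order $T\Delta^{1-2\nu}\delta^{-2d}$, so it keeps growing as the time step is refined. Informally, a spatial average of the data is a Brownian signal plus an aliased component of Hurst index $\nu/2$. The threshold $\nu=\frac12$ then corresponds to the gap $\frac14$ between Hurst indices in the mixed fractional example of \citet{CM25}. White noise in one dimension also has $\nu=\frac12$, but there the term that would produce a logarithm vanishes; compare \eqref{eq:Sexp} and \eqref{eq:Swhite}.

\subsection{Reaction Terms}\label{sec:reaction}

Let $d=1$ and $\alpha=0$, fix $T$, and suppose now that $X_t(y)=e^{-\kappa y/2}Y_t(y)$ with
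\begin{equation}\label{eq:rd}
dY_t=\bigl(\vt\,\partial_y^2Y_t+g_\theta(Y_t)\bigr)dt+\sigma\,dW_t .
\end{equation}
For $\theta$ near $\theta_0$, we assume that $g_\theta(u)$ is jointly continuous and locally Lipschitz in $u$, and that $ug_\theta(u)\le C+cu^2$ with a constant $c$ smaller than the true value of $\pi^2\vt$. The initial value has the Gibbs law, whose density with respect to the stationary law of \eqref{eq:she} is proportional to $\exp(2\sigma^{-2}\int_0^1G_\theta(Y_0(y))\,dy)$, where $G_\theta(u)=\int_0^ug_\theta$.

One example is the Allen--Cahn equation, $g_\theta(u)=u-u^3$. Another is $g_\theta(u)=(\beta-\vt\kappa^2/4)u$. In that case $X$ has the drift $\vt\partial_y^2X+\vt\kappa\partial_yX+\beta X$, which is the full model of \citet{HT21}.

\begin{corollary}\label{cor:reaction}
The model \eqref{eq:rd} is LAN at $\theta_0$ with the rate matrix \eqref{eq:R}, the central sequence $Z_n$ of Theorem~\ref{thm:main} and identity Fisher information. The estimator $\widehat\theta_n$ of Theorem~\ref{thm:main}, which does not use $g_\theta$, still satisfies $R_n^{-1}(\widehat\theta_n-\theta_0)=Z_n+o_\P(1)$. It attains the bound \eqref{eq:minimax} for every bounded loss $\mathsf w$ as in Theorem~\ref{thm:main}(iii).
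\end{corollary}

\appendix

\section{Bounds on the Spectral Density}\label{app:spec}

Write $s=\log\vt$ and restrict $\theta$ to a fixed compact box containing $\Theta$. Constants $c,C>0$ may depend on this box, on $d$ and $\alpha$, and on the lower bound for $T$. We always take $n$ large. Functions of $\omega$ are extended $2\pi$-periodically, and we identify $j$ with $\xi=\pi\delta j$.

Put $\gamma=1$ if $\rho\ge1$ and $\gamma=1-\nu$ if $\rho<1$. Define
\[
f_s=e^{(\gamma-1)s}F_{e^s\rho},\qquad
\psi_s=\partial_s\log f_s,\qquad
\psi_{s,s'}=\frac{f_{s'}/f_s-1}{s'-s},\qquad\psi_{s,s}=\psi_s .
\]
At the true value, $\psi_s=\varphi+\gamma-1$. Summing \eqref{eq:F} first over $q$ or first over $p$ gives
\begin{align}
F_r&=\sum_p\frac{P(r|\xi_p|^2,\omega)}{2|\xi_p|^{2+2\alpha}},\qquad
P(a,\omega)=\sum_q\frac{2a}{a^2+\omega_q^2}=1+2\sum_{h\ge1}e^{-ah}\cos h\omega,\label{eq:P}\\
F_r&=r^\nu\sum_q|\omega_q|^{-1-\nu}S(|\omega_q|/r,\xi).\label{eq:FS}
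\end{align}
The cancellation in the score is measured by the envelope
\[
E(\omega,\xi)=\begin{cases}
(1+\rho|\xi|^2)^{-d}&\text{if }\rho\ge1,\\
1\wedge(\rho/\omega)^2&\text{if }\rho<1,\ \alpha=0,\\
1\wedge(|\omega|/\rho)^{\nu-1}|\xi|^{-2\alpha}&\text{if }\rho<1,\ \alpha>0,
\end{cases}\qquad|\omega|\le\pi .
\]

\begin{lemma}\label{lem:spec}
The following hold uniformly in $s$, $s'$, $j\in\J$, $\omega\in[-\pi,\pi]$ and $\omega'\in\R$.
\begin{enumerate}
\item[(i)] $\dfrac{f_s(\omega,\xi)}{f_s(\omega',\xi)}\le\Bigl(1+\dfrac{C|\omega-\omega'|}{|\omega|\vee N^{-1}}\Bigr)^2$ and $\dfrac{E(\omega',\xi)}{E(\omega,\xi)}\le C(1+N|\omega-\omega'|)^2$.
\item[(ii)] $f_{s'}\asymp f_s$ and $|\psi_{s,s'}|+|\omega\,\partial_\omega\psi_{s,s'}|+|\partial_s^2f_s|/f_s\le CE$.
\item[(iii)] $\int E^2d\mu\asymp m_n\to\infty$ and $\int E^2(1+N|\omega|)^{-1}d\mu=o(m_n)$.
\item[(iv)] $\min_{a\in\R}\int(\psi_{s,s'}-a)^2d\mu\ge c\,m_n$.
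\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:proofspec}.

\section{Proof of Corollaries~\ref{cor:white}--\ref{cor:reaction}}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:white}]
The rate follows from Theorem~\ref{thm:main} and \eqref{eq:m}. A known $\kappa$ corresponds to $h_3=0$ in \eqref{eq:LAN} and does not change the bound for $\log\vt$. Part (ii) follows by dominated convergence, since $|\varphi|\le1$.

In cases (i) and (iii), we have $\int E\,d\mu\le Cm_n$ and $m_n/n\asymp\rho\wedge\rho^{-1/2}\to0$. Lemma~\ref{lem:spec}(ii) gives
\[
|\gamma_n-\gamma|\le Cm_n/n,\qquad V_n=\int\psi_s^2\,d\mu+o(m_n).
\]
Replacing $\gamma_n$ by $\gamma$ thus multiplies $R_n^{-1}$ from the left by $I+O(\sqrt{m_n/n})$.

In case (i), substitute $\omega=rw$. The term $q=0$ in the sum in \eqref{eq:FS} is of order $r^{-3/2}$, and by \eqref{eq:Swhite} the others are $O(1)$ in total. The same bounds hold after applying $r\partial_r$ at fixed $\omega$. Hence $\psi_s\to-w\partial_w\log S(|w|,\xi)$, locally uniformly for $w\ne0$ and $\xi\in(0,\pi]$. With $E$ as the dominating function, we get $\int\psi_s^2d\mu\sim c_0NLr=c_0\vt T\delta^{-3}$.

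In case (iii), substitute $\xi=x/\sqrt r$. Now the term $p=0$ in \eqref{eq:P} dominates, so $\psi_s\to a\,\partial_a\log P(a,\omega)$ at $a=x^2$. Since
\[
\partial_a\log P=\frac2{e^{2a}-1}-2\sum_{h\ge1}e^{-ah}\cos h\omega,
\]
Parseval's identity gives $\frac1{2\pi}\int_{-\pi}^\pi(\partial_a\log P)^2d\omega=\sum_{k\ge1}(4k-2)e^{-2ka}$. The values of $x$ have spacing $\pi\sqrt{\vt\Delta}\to0$. By dominated convergence,
\[
\int\psi_s^2d\mu\sim\frac{N}{\pi\sqrt{\vt\Delta}}\sum_{k\ge1}(4k-2)\int_0^\infty x^4e^{-2kx^2}dx
=c_\infty\vt^{-1/2}T\Delta^{-3/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
Only \eqref{eq:m} has to be evaluated. The range $x\le\delta^{-2}$ contributes a term of order $T\delta^{-d-2}$. For $x>\delta^{-2}$, put $z(x)=\delta^{-d}x^{\nu-1}=L^{2\alpha}(x\delta^2)^{\nu-1}$.

If $\nu<2/(d+2)$, there is a $\beta$ with $1/(1-\nu)<\beta<2\wedge d/(2\alpha)$. Because $(1\wedge u)^2\le u^\beta$, the sum over $j$ is at most $CL^d(x\delta^2)^{-(1-\nu)\beta}$. Its integral is $O(\delta^{-d-2})$.

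If $\nu>2/(d+2)$, then $4\alpha>d$, and the sum is of order $z(x)^{d/(2\alpha)}\wedge z(x)^2$. The first expression applies for $x\le\delta^{-d/(1-\nu)}$ and is a power of $x$ with exponent greater than $-1$. The second has the exponent $2\nu-2$, which exceeds $-1$ exactly when $\nu>\frac12$. Integration gives the two remaining cases.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reaction}]
Construct the stationary solutions $Y^\theta$ of \eqref{eq:she} from one two-sided white noise $W$, and let $X^\theta=e^{-\kappa y/2}Y^\theta$. As $\theta\to\theta_0$, we have $Y^\theta\to Y^{\theta_0}$ uniformly on $[0,T]\times[0,1]$ in probability, by pointwise $L^2$ convergence and Kolmogorov's tightness criterion.

Solutions of \eqref{eq:rd} do not explode. To see this, subtract the linear solution and apply the maximum principle with the one-sided bound on $g_\theta$. Girsanov's theorem \citep[Chapter~10]{DZ14}, applied up to the exit times from sup-norm balls, then shows that the law of the nonlinear model has the density
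\[
\mathcal L_\theta=C_\theta\exp\Bigl(\frac2{\sigma^2}\int G_\theta(Y_0^\theta)\,dy+\frac1\sigma\iint g_\theta(Y^\theta)\,dW-\frac1{2\sigma^2}\iint g_\theta(Y^\theta)^2\,dy\,dt\Bigr)>0
\]
with respect to the law of $X^\theta$. The normalizing constant $C_\theta$ is continuous, since $c<\pi^2\vt$ makes the Gibbs weights uniformly integrable. So $\mathcal L_\theta\to\mathcal L_{\theta_0}$ in probability, and in $L^1$ by Scheff\'e's lemma.

For the grid data, the corresponding density $\mathcal L_{n,\theta}$ is the conditional expectation of $\mathcal L_\theta$ given the grid values of $X^\theta$. Let $\theta_n=\theta_0+R_nh_n$ with $h_n$ bounded, and let $X^{(n)}$ denote the piecewise bilinear interpolation of the data. Given $\eps>0$, choose a bounded continuous functional $\Phi$ with $\E|\mathcal L_{\theta_0}-\Phi(X^{\theta_0})|<\eps$. Conditional expectation is a contraction in $L^1$, so
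\[
\limsup_n\E_{\theta_n}|\mathcal L_{n,\theta_n}-\Phi(X^{(n)})|\le\eps,\qquad
\limsup_n\E_{\theta_0}|\mathcal L_{n,\theta_0}-\Phi(X^{(n)})|\le\eps,
\]
where the expectations refer to the Gaussian model. By \eqref{eq:LAN}, $\P^n_{\theta_n}$ and $\P^n_{\theta_0}$ are mutually contiguous. Letting $\eps\to0$ slowly, we find that $\mathcal L_{n,\theta_n}$ and $\mathcal L_{n,\theta_0}$ both converge to $\mathcal L_{\theta_0}>0$ in $\P_{\theta_0}$-probability. The two models therefore have the same log-likelihood ratios up to $o_\P(1)$. This, and Theorem~\ref{thm:main}(ii), remain true under the absolutely continuous measure $\mathcal L_{\theta_0}\,d\P$.

It remains to find the limit of $Z_n$ under this measure. By Section~\ref{sec:proofmain}, each coordinate of $Z_n$ is a centered quadratic form in $W$ whose kernel has operator norm tending to zero. Projecting the kernel off a fixed finite-dimensional subspace changes it by $o(1)$ in Hilbert--Schmidt norm. So $Z_n$ is asymptotically independent of any finite set of Wiener integrals. Approximating $\mathcal L_{\theta_0}$ in $L^1$ by functions of such integrals shows that $Z_n\to\mathcal N(0,I)$ in law under $\mathcal L_{\theta_0}\,d\P$. Efficiency follows from Le Cam's third lemma.
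\end{proof}

\section{Technical Tools}\label{app:tools}

We write $\|\cdot\|_\op$ for the operator norm and $\|\cdot\|_F$ for the Frobenius or Hilbert--Schmidt norm.

\subsection{Trace Approximations with a Relative Error}

Let $T_N(f)=(\frac1{2\pi}\int_{-\pi}^\pi e^{i(k-l)\omega}f(\omega)\,d\omega)_{k,l=1}^N$.

\begin{theorem}\label{thm:trace}
Let $f>0$, $E>0$ and $\psi$ be real, even, continuous and $2\pi$-periodic. Suppose that, for $\omega\in[-\pi,\pi]$ and $\omega'\in\R$,
\[
\frac{f(\omega)}{f(\omega')}\le\Bigl(1+\frac{C_0|\omega-\omega'|}{|\omega|\vee N^{-1}}\Bigr)^2,\qquad
\frac{E(\omega')}{E(\omega)}\le C_0(1+N|\omega-\omega'|)^2,\qquad|\psi|\le C_0E .
\]
Then $B=T_N(f)^{-1/2}T_N(\psi f)T_N(f)^{-1/2}$ satisfies $\|B\|_\op\le\sup|\psi|$ and $\|B\|_F^2\le CN\int_{-\pi}^\pi E^2d\omega$. If also $\psi\in C^1$ and $|\omega\psi'(\omega)|\le C_0E(\omega)$ on $[-\pi,\pi]$, then for all $\eta\in(0,1)$ and $i=1,2$,
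\[
\Bigl|\tr B^i-\frac N{2\pi}\int_{-\pi}^\pi\psi^i\,d\omega\Bigr|\le CN\int_{-\pi}^\pi\Bigl(\eta+\frac{C_\eta}{1+N|\omega|}\Bigr)E^i\,d\omega .
\]
Here $C$ depends only on $C_0$, and $C_\eta$ only on $C_0$ and $\eta$.
\end{theorem}

Let $\Gamma_s$ be the covariance matrix of the grid values of $Y$, divided by $\delta^{2\nu}\sigma^2e^{-\gamma s}$. The sine transform, which does not depend on $s$, maps $\Gamma_s$ to $\bigoplus_jT_N(f_s(\cdot,\pi\delta j))$. Put
\[
B_{s,s'}=\Gamma_s^{-1/2}\,\frac{\Gamma_{s'}-\Gamma_s}{s'-s}\,\Gamma_s^{-1/2},\qquad
B_s=B_{s,s}=\Gamma_s^{-1/2}(\partial_s\Gamma_s)\Gamma_s^{-1/2}.
\]
Apply Theorem~\ref{thm:trace} to each block and sum over $j$. Lemma~\ref{lem:spec}(i)--(iii) and the Cauchy--Schwarz inequality give, uniformly in $s$ and $s'$,
\begin{equation}\label{eq:traces}
\begin{gathered}
\|B_{s,s'}\|_\op\le C,\qquad\|B_{s,s'}\|_F^2\le Cm_n,\qquad\|B_{s,s'}-B_s\|_F\le C|s'-s|\sqrt{m_n},\\
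\tr B_{s,s'}=\int\psi_{s,s'}\,d\mu+o(\sqrt{nm_n}),\qquad
\tr B_{s,s'}^2=\int\psi_{s,s'}^2\,d\mu+o(m_n).
\end{gathered}
\end{equation}

\subsection{Separation of Covariance Matrices}

For $\alpha=0$, let $M$ be the diagonal matrix with entry $k\delta-\frac12$ at the grid point $(i,k)$. The covariance matrix of the data is
\[
\Sigma_\theta=\delta^{2\nu}e^v\,e^{-\kappa M/2}\,\Gamma_s\,e^{-\kappa M/2},\qquad v=\log\sigma^2-\gamma s-\kappa/2 .
\]
Let $O$ be the permutation matrix of the reflection $k\mapsto L-k$. Then $O\Gamma_sO=\Gamma_s$ and $OMO=-M$. Moreover, $\tr M=0$ and $\tr M^2\sim n/12$.

\begin{lemma}\label{lem:transport}
Let $\alpha=0$ and $A_s=\Gamma_s^{-1/2}M\Gamma_s^{1/2}$. Then $\|A_s\|_\op\le2$ and $\|A_s-A_s^\top\|_F^2\le4N$.
\end{lemma}

For positive definite matrices, $\dist(\Sigma,\Sigma')=\|\log(\Sigma^{-1/2}\Sigma'\Sigma^{-1/2})\|_F$ is a metric that is invariant under congruence \citep[Chapter~6]{Bh07}. On the parameter space, we use the norm
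\[
\|\theta'-\theta\|_n^2=n(v'-v)^2+m_n(s'-s)^2+n(\kappa'-\kappa)^2 .
\]

\begin{lemma}\label{lem:sep}
Uniformly in $\theta$ and $\theta'$, the eigenvalues of $\Sigma_\theta^{-1}\Sigma_{\theta'}$ lie in $[c,C]$, and $\dist(\Sigma_\theta,\Sigma_{\theta'})\asymp\|\theta'-\theta\|_n$.
\end{lemma}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:spec}}\label{sec:proofspec}

We repeatedly use $|\omega_q|\ge|\omega|$ and $|\xi_p|\ge|\xi|$.

\emph{Part (i).} Put $a=r|\xi_p|^2$, so that $a\ge\pi^2\vt\Delta\ge c/N$. By the triangle inequality,
\[
\frac{(\omega'+2\pi q)^2+a^2}{\omega_q^2+a^2}\le\Bigl(1+\frac{|\omega-\omega'|}{\sqrt{\omega^2+a^2}}\Bigr)^2 .
\]
Applying this to each term of \eqref{eq:F} gives the first bound. If $\rho\ge1$, then $E$ does not depend on $\omega$. If $\rho<1$, then $E\asymp1$ on $|\omega|\le\rho$, $E$ decreases in $|\omega|$, and $\omega^2E$ increases in $|\omega|$. Since $\rho\ge c/N$, the second bound follows.

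\emph{Part (ii).} Every term $t$ of \eqref{eq:F} satisfies $|r\partial_rt|\le t$. So $|\psi_s|\le2$ and $f_{s'}\asymp f_s$. By (i), $|\omega\partial_\omega\log f_s|\le C$. Since $\psi_{s,s'}$ is an average of $\partial_uf_u/f_s$ over $u$ between $s$ and $s'$, it suffices to prove
\begin{equation}\label{eq:goal}
|\partial_sf_s|+|\partial_s^2f_s|+|\omega\,\partial_\omega\partial_sf_s|\le CEf_s .
\end{equation}

Let $\rho\ge1$. For $i\in\{1,2\}$ and $k\in\{0,1\}$, the first series for $P$ in \eqref{eq:P} gives $|(a\partial_a)^i(\omega\partial_\omega)^kP|\le CP$. For $a\ge1$, the second series bounds the same quantity by $Ca^ie^{-a}$, while $P\ge\tanh\frac12$. Hence it is at most $Ce^{-a/2}P$ for all $a>0$. Summing over $p$ proves \eqref{eq:goal}, because $e^{-r|\xi|^2/2}\le CE$.

Let $\rho<1$ and write $\D=w\partial_w$. By \eqref{eq:FS},
\begin{equation}\label{eq:fS}
f_s=\rho^\nu\sum_q|\omega_q|^{-1-\nu}S(|\omega_q|/r,\xi),
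\end{equation}
and $\partial_s$ acts on $S$ as $-\D$. As $E$ decreases in $|\omega|$, \eqref{eq:goal} follows once we show, for $i=1,2$, that
\begin{equation}\label{eq:DS}
\frac{|\D^iS|}{S}\le C\begin{cases}1\wedge w^{\nu-1}|\xi|^{-2\alpha}&\text{if }\alpha>0,\\ 1\wedge w^{-2}&\text{if }\alpha=0.\end{cases}
\end{equation}
Termwise differentiation of \eqref{eq:S} gives $|\D^iS|\le CS$, so only large $w$ needs attention. Put $g_w(x)=|x|^{-2\alpha}/(w^2+|x|^4)$ and $c_*=(2\pi)^{-d}\int g_1$. By scaling, $\int g_w=w^{-1-\nu}\int g_1$.

For $\alpha>0$, take a smooth $\chi$ that equals $1$ on $|x|\le1$ and $0$ on $|x|\ge2$. Only $p=0$ contributes to $\sum_p(\chi g_w)(\xi_p)$, so this sum is $g_w(\xi)+O(w^{-2})$. Next, $|\partial_x^\beta g_w|\le C_\beta w^{-2}|x|^{-2\alpha-|\beta|}$. The derivatives of order $d+1$ of $(1-\chi)g_w$ thus have $L^1$ norm $O(w^{-2})$, and Poisson summation gives
\[
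\sum_p((1-\chi)g_w)(\xi_p)=(2\pi)^{-d}\int(1-\chi)g_w+O(w^{-2}).
\]
Finally, $\int\chi g_w=O(w^{-2})$ because $2\alpha<d$. All these estimates also hold for $\D g_w$ and $\D^2g_w$. Therefore, for $w\ge1$,
\begin{equation}\label{eq:Sexp}
S(w,\xi)=c_*+w^{\nu-1}|\xi|^{-2\alpha}\bigl(1+O(w^{-2})\bigr)+O(w^{\nu-1}),
\end{equation}
and the error terms keep their order under $\D$ and $\D^2$. In particular, $S\ge c_*/2$ for large $w$, and \eqref{eq:DS} follows.

For $\alpha=0$, no cutoff is needed. The Fourier transform of $1/(1+x^4)$ is $\pi e^{-|k|/\sqrt2}\sin(|k|/\sqrt2+\pi/4)$, so Poisson summation gives
\begin{equation}\label{eq:Swhite}
S(w,\xi)=\frac12\sum_{k\in\Z}e^{-|k|\sqrt{w/2}}\sin\bigl(|k|\sqrt{w/2}+\tfrac\pi4\bigr)\cos k\xi .
\end{equation}
The term $k=0$ is a positive constant. The rest decays faster than any power of $w$, and so do its derivatives. This proves \eqref{eq:DS}.

\emph{Part (iii).} The first claim follows by substituting $\omega=\Delta x$ and $\xi=\pi\delta j$ and using $2\alpha+2-2\nu=d$. With $\tau=\Delta\vee\delta^2$, we also have
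\[
m_n\ge c\,m_n^0,\qquad m_n^0=T\tau^{-1-d/2}\to\infty .
\]
For fixed $b$, the set $\{|\omega|\le b/N\}$ contributes at most $Cb\,m_n/N$ to $\int E^2d\mu$ if $\rho\ge1$, and at most $CbL^d\le Cb\,\delta^2m_n$ if $\rho<1$. Both are $o(m_n)$. On the complement, $(1+N|\omega|)^{-1}\le1/b$. Let $b\to\infty$.

\emph{Part (iv).} Let $\Psi$ be the average of $\psi_u$ over $u$ between $s$ and $s'$. Then $\psi_{s,s'}=(e^{(s'-s)\Psi}-1)/(s'-s)$ is a uniformly bi-Lipschitz function of $\Psi$. It is enough to bound $\mathcal V=\min_a\int(\Psi-a)^2d\mu$ from below.

Substitute $\omega=(\rho\wedge1)x$ and $\xi=(\rho\vee1)^{-1/2}z$, so that $z=\pi\sqrt\tau j$. The term $(p,q)=(0,0)$ of \eqref{eq:F} is
\[
t_0=(\rho\vee\rho^{-1})|\xi|^{-2\alpha}\frac{e^s}{x^2+e^{2s}|z|^4}.
\]
The other terms with $p=0$ sum to at most $Cr|\xi|^{-2\alpha}$. Those with $p\ne0$ sum to at most $C(1+1/r)$, because $P(a,\omega)\le1+2/a$. Hence $t_0\ge(1-C\eps^2)F_r$ if $|x|,|z|\le\eps$. Now $r\partial_r\log F_r$ is a weighted mean of numbers in $[-1,1]$, and $t_0/F_r$ is the weight of $(x^2-e^{2s}|z|^4)/(x^2+e^{2s}|z|^4)$. For a small fixed $\eps$ and all $s$, it follows that
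\[
r\partial_r\log F_r\ge\tfrac12\ \text{ on }\{\tfrac\eps2\le|x|\le\eps,\ |z|\le\eps\},\qquad
r\partial_r\log F_r\le-\tfrac12\ \text{ on }\{|x|\le\eps^3,\ \tfrac\eps2\le|z|\le\eps\}.
\]
Both sets have $\mu$-measure of order $N(\rho\wedge1)\tau^{-d/2}=m_n^0$. So $\mathcal V\ge cm_n^0$. This finishes the proof if $\rho\ge1$ or $\alpha=0$, where $m_n=m_n^0$.

Let $\rho<1$ and $\alpha>0$. For $|\xi|$ small and $w$ large, \eqref{eq:Sexp} gives
\[
-\D S\ge\tfrac12(1-\nu)w^{\nu-1}|\xi|^{-2\alpha},\qquad S\le C(1+w^{\nu-1}|\xi|^{-2\alpha}).
\]
Insert these bounds in \eqref{eq:fS}, keep only $q=0$ in $\partial_sf_s$, and use $\sum_q|\omega_q|^{-1-\nu}\le C|\omega|^{-1-\nu}$. This yields $\psi_s\ge cE$ for $|\xi|\le\eps$ and $|\omega|\ge w_0\rho$, where $c$ does not depend on the small number $\eps$ or the large number $w_0$. On this set,
\[
E\ge(\eps^{-2\alpha}\wedge w_0^{1-\nu})(|\omega|/\rho)^{\nu-1}.
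\]
For $|\xi'|\ge1$, part (ii) gives $|\psi_s(\omega,\xi')|\le C(|\omega|/\rho)^{\nu-1}$. We can thus fix $\eps$ and $w_0$ such that
\[
\Psi(\omega,\xi)-\Psi(\omega,\xi')\ge cE(\omega,\xi)\qquad\text{for }|\xi|\le\eps,\ |\xi'|\ge1,\ |\omega|\ge w_0\rho .
\]
Pair the indices $j$ with $|\xi|\le\eps$ injectively with indices with $|\xi'|\ge1$. The former make up a positive fraction of $\J$, and $E$ decreases in $|\xi|$. Hence $\mathcal V\ge c\int_{|\omega|\ge w_0\rho}E^2d\mu$. The rest of $\int E^2d\mu$ is at most $Cm_n^0\le C\mathcal V$. \qed

\subsection{Proof of Theorem~\ref{thm:trace}}

Equip $\mathcal P=\operatorname{span}\{e^{ik\omega}:1\le k\le N\}$ with the inner product of $L^2(f\,d\omega/2\pi)$. Then $B$ is unitarily equivalent to the compression to $\mathcal P$ of multiplication by $\psi$, which gives the bound on $\|B\|_\op$. Let
\[
K(\omega)=\sup\{|p(\omega)|^2:p\in\mathcal P,\ \|p\|=1\},
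\]
and let $k_\omega\in\mathcal P$ be the unit vector with $p(\omega)=K(\omega)^{1/2}\langle p,k_\omega\rangle$ for all $p\in\mathcal P$. For an orthonormal basis $(p_l)$, we have $K=\sum_l|p_l|^2$. Summing $\langle\psi p_l,p_l\rangle$ and $\|Bp_l\|^2\le\|\psi p_l\|^2$ over $l$ gives
\begin{equation}\label{eq:trK}
\tr B=\int\psi Kf\,\frac{d\omega}{2\pi},\qquad
\tr B^2=\int\|Bk_\omega\|^2Kf\,\frac{d\omega}{2\pi}\le\int\psi^2Kf\,\frac{d\omega}{2\pi}.
\end{equation}

Put $\Omega=1+N|\omega|$. For $|u|\le\pi$, the hypotheses imply
\begin{equation}\label{eq:slow}
\Bigl|\frac{f(\omega+u)}{f(\omega)}-1\Bigr|+\Bigl|\frac{f(\omega)}{f(\omega+u)}-1\Bigr|
+\frac{|\psi(\omega+u)-\psi(\omega)|}{E(\omega)}\le\frac{C(1+N|u|)^3}{\Omega},
\end{equation}
where the bound on $\psi'$ is needed only for the third term. Indeed, if $N|\omega|\ge1$ and $|u|\le|\omega|/2$, use the ratio bound in both directions and the mean value theorem. Otherwise $\Omega\le2(1+N|u|)$, and each term is at most $C(1+N|u|)^2$.

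For real $g\in C_c^\infty(\R)$, let $H_g(u)=\sum_kg(k/N)e^{iku}$. Summation by parts and Parseval's identity give
\begin{equation}\label{eq:H}
|H_g(u)|\le\frac{C_gN}{(1+N|u|)^{10}}\quad(|u|\le\pi),\qquad
\frac1{2\pi N}\int_{-\pi}^\pi|H_g|^2=\int g^2+O_g(N^{-1}).
\end{equation}
Write $\epsilon(\omega)=\eta+C_\eta/\Omega$, where $C_\eta$ may increase from line to line.

Choose $g=1$ on $[0,1]$ with $\int g^2\le1+\eta$. Every $p\in\mathcal P$ satisfies $p(\omega)=\int p(\omega+u)H_g(-u)\,du/2\pi$. The Cauchy--Schwarz inequality, \eqref{eq:slow} and \eqref{eq:H} give
\begin{equation}\label{eq:Kup}
K(\omega)f(\omega)\le\int_{-\pi}^\pi|H_g(u)|^2\frac{f(\omega)}{f(\omega+u)}\frac{du}{2\pi}\le N(1+\epsilon(\omega)).
\end{equation}
Taking $\eta=\frac12$ shows that $Kf\le CN$ everywhere. By \eqref{eq:trK}, this proves the bound on $\|B\|_F$.

Next choose $0\le g\le1$ supported in $(0,1)$ with $\int g\ge1-\eta$, and define $x_\omega=(Nf(\omega))^{-1/2}H_g(\cdot-\omega)\in\mathcal P$. By \eqref{eq:slow} and \eqref{eq:H},
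\[
\|x_\omega\|^2\le1+\epsilon(\omega),\qquad
x_\omega(\omega)\ge(1-\epsilon(\omega))\sqrt{N/f(\omega)},\qquad
\|(\psi-\psi(\omega))x_\omega\|\le\epsilon(\omega)E(\omega).
\]
Suppose that $\epsilon(\omega)\le\frac12$. Then $K(\omega)\ge x_\omega(\omega)^2/\|x_\omega\|^2$ and \eqref{eq:Kup} give
\[
Kf=N(1+O(\epsilon)),\qquad\langle x_\omega,k_\omega\rangle=x_\omega(\omega)K(\omega)^{-1/2}\ge1-C\epsilon(\omega).
\]
Consequently,
\[
\|Bk_\omega\|\,\|x_\omega\|\ge|\langle k_\omega,\psi x_\omega\rangle|\ge|\psi(\omega)|-C\epsilon(\omega)E(\omega),
\]
and so $\|Bk_\omega\|^2\ge\psi(\omega)^2-C\epsilon(\omega)E(\omega)^2$. If $\epsilon(\omega)>\frac12$, this inequality and $Kf=N(1+O(\epsilon))$ hold trivially, since $|\psi|\le C_0E$ and $Kf\le CN$. Inserting both in \eqref{eq:trK} completes the proof. \qed

\subsection{Proof of Lemmas~\ref{lem:transport} and \ref{lem:sep}}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
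Let $\mathcal G$ be the inverse of $\partial_t-\vt\partial_y^2$ on $L^2(\R\times(0,1))$ with Dirichlet conditions, and let $\mathcal Sw$ be the vector of grid values of $\mathcal Gw$. Then $\Gamma_s$ is a multiple of $\mathcal S\mathcal S^*$, and $U=(\mathcal S\mathcal S^*)^{-1/2}\mathcal S$ satisfies $UU^*=I$. Let $\mathcal M$ denote multiplication by $y-\frac12$, which preserves the Dirichlet conditions. The product rule gives
\[
\mathcal M\mathcal G=\mathcal G(\mathcal M+\mathcal K),\qquad\mathcal K=-2\vt\,\partial_y\mathcal G .
\]
Hence $M\mathcal S=\mathcal S(\mathcal M+\mathcal K)$ and $A_s=U(\mathcal M+\mathcal K)U^*$.

Let $\Pi_\ell$ be the projection onto the $\ell$th sine mode. A Fourier transform in time shows that
\[
\|\mathcal Kw\|^2\le\sum_{\ell\ge1}\sup_{x\in\R}\frac{4\vt^2\pi^2\ell^2}{x^2+\vt^2\pi^4\ell^4}\|\Pi_\ell w\|^2
=\sum_{\ell\ge1}\frac4{\pi^2\ell^2}\|\Pi_\ell w\|^2 .
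\]
Thus $\|A_s\|_\op\le\frac12+\frac2\pi$. The range of $\Pi_\ell U^*$ lies in the span of the $N$ functions $e^{-\vt\pi^2\ell^2(i\Delta-t)}\mathbf 1_{\{t\le i\Delta\}}e_\ell(y)$, so $\|\Pi_\ell U^*\|_F^2\le N$. Therefore $\|\mathcal KU^*\|_F^2\le2N/3$. Since $\mathcal M$ is self-adjoint, $A_s-A_s^\top=U(\mathcal K-\mathcal K^*)U^*$, and the second bound follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
Let $C_\theta=\delta^\nu e^{v/2}e^{-\kappa M/2}\Gamma_s^{1/2}$, so that $C_\theta C_\theta^\top=\Sigma_\theta$. Then
\begin{equation}\label{eq:whiten}
C_\theta^{-1}\Sigma_{\theta'}C_\theta^{-\top}
=e^{v'-v}\,e^{-(\kappa'-\kappa)A_s/2}\bigl(I+(s'-s)B_{s,s'}\bigr)e^{-(\kappa'-\kappa)A_s^\top/2}.
\end{equation}
The eigenvalue bounds follow from $f_{s'}\asymp f_s$ and Lemma~\ref{lem:transport}. By \eqref{eq:traces}, the matrix \eqref{eq:whiten} is within $C\|\theta'-\theta\|_n$ of $I$ in Frobenius norm. This gives the upper bound on $\varrho=\dist(\Sigma_\theta,\Sigma_{\theta'})$.

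For the lower bound, put $D=e^{-(\kappa'-\kappa)M/2}$ and $\Sigma''=e^{v'-v}\Gamma_{s'}$. By congruence, $\varrho=\dist(\Gamma_s,D\Sigma''D)$. Conjugation by $O$ shows that also $\varrho=\dist(\Gamma_s,D^{-1}\Sigma''D^{-1})$. Hence
\[
2\varrho\ge\dist(\Sigma'',D^2\Sigma''D^2)\ge2\|\log D^2\|_F=2|\kappa'-\kappa|\,\|M\|_F .
\]
The second step uses Weyl's theorem that the logarithms of the singular values of a matrix majorize those of the moduli of its eigenvalues, applied to $(\Sigma'')^{-1/2}D^2(\Sigma'')^{1/2}$. So $\sqrt n|\kappa'-\kappa|\le C\varrho$. The triangle inequality and the upper bound now give $\dist(\Gamma_s,\Sigma'')\le C\varrho$.

The eigenvalues of $I+(s'-s)B_{s,s'}$ lie in $[c,C]$, and $v'-v$ is bounded. Therefore
\[
\dist(\Gamma_s,\Sigma'')^2\ge c\min_a\|(s'-s)B_{s,s'}-aI\|_F^2
=c(s'-s)^2\Bigl(\tr B_{s,s'}^2-\frac{(\tr B_{s,s'})^2}n\Bigr).
\]
By \eqref{eq:traces} and Lemma~\ref{lem:spec}(iv), the last bracket is at least $cm_n$. Thus $\sqrt{m_n}|s'-s|\le C\varrho$. Finally,
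\[
\sqrt n|v'-v|=\dist(\Gamma_{s'},\Sigma'')\le\dist(\Gamma_{s'},\Gamma_s)+\dist(\Gamma_s,\Sigma'')\le C\varrho.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Lemma~\ref{lem:spec}(ii)--(iv) gives $V_n\asymp m_n$. At $\theta_0$, let $\bar\psi=n^{-1}\int\psi_s\,d\mu=\gamma-\gamma_n$. Then $|\bar\psi|\le C\sqrt{m_n/n}$, so the norms $|R_n^{-1}\cdot|$ and $\|\cdot\|_n$ are uniformly equivalent.

Under $\P^n_\theta$, multiplying the data by $C_\theta^{-1}$ gives a vector $\mathbf z\sim\mathcal N(0,I)$. With $Q(\theta')=I-C_\theta^\top\Sigma_{\theta'}^{-1}C_\theta$, we have
\begin{equation}\label{eq:dec}
l_n(\theta')-l_n(\theta)=G(\theta')-\mathrm{KL}(\theta'),\qquad
G(\theta')=\tfrac12\bigl(\mathbf z^\top Q(\theta')\mathbf z-\tr Q(\theta')\bigr).
\end{equation}
Here $\mathrm{KL}(\theta')=\frac12\sum_i(\lambda_i-1-\log\lambda_i)$, where the $\lambda_i$ are the eigenvalues of $\Sigma_{\theta'}^{-1}\Sigma_\theta$. By Lemma~\ref{lem:sep} and the equivalence of moments of Gaussian quadratic forms,
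\begin{equation}\label{eq:bounds}
\mathrm{KL}(\theta')\ge c\|\theta'-\theta\|_n^2,\qquad
\|G(\theta')-G(\theta'')\|_{L^p}\le C_p\|Q(\theta')-Q(\theta'')\|_F\le C_p\|\theta'-\theta''\|_n
\end{equation}
for every $p\ge2$.

\emph{Part (i).} Take $\theta=\theta_0$ and $\theta'=\theta_0+R_nh$ with $|h|\le b$. Then
\[
s'-s=\sqrt{2/V_n}\,h_2,\qquad\kappa'-\kappa=\sqrt{24/n}\,h_3,\qquad v'-v=\sqrt{2/n}\,h_1-\bar\psi(s'-s).
\]
Expand \eqref{eq:whiten}, using \eqref{eq:traces}, Lemma~\ref{lem:transport} and $m_n\le Cn$. Uniformly in $h$, we obtain
\[
C_\theta^{-1}\Sigma_{\theta'}C_\theta^{-\top}=I+\sum_ih_i\mathsf B_i+\mathsf R,\qquad\|\mathsf R\|_F\le C_bm_n^{-1/2},
\]
where
\[
\mathsf B_1=\sqrt{\frac2n}\,I,\qquad
\mathsf B_2=\sqrt{\frac2{V_n}}\,(B_s-\bar\psi I),\qquad
\mathsf B_3=-\sqrt{\frac{24}n}\,\frac{A_s+A_s^\top}2 .
\]
All three matrices have operator norm tending to zero. We claim that $\tr(\mathsf B_i\mathsf B_k)\to2\cdot\mathbf 1_{\{i=k\}}$. For $i,k\le2$, this follows from \eqref{eq:traces}. Conjugation by $O$ fixes $\mathsf B_1$ and $\mathsf B_2$ and changes the sign of $\mathsf B_3$, so $\tr(\mathsf B_1\mathsf B_3)=\tr(\mathsf B_2\mathsf B_3)=0$. Since $A_s$ is similar to $M$, Lemma~\ref{lem:transport} gives
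\[
\Bigl\|\frac{A_s+A_s^\top}2\Bigr\|_F^2=\tr M^2+\frac14\|A_s-A_s^\top\|_F^2=\frac n{12}+o(n),
\]
which proves the claim.

Define $Z_{n,i}=\frac12(\mathbf z^\top\mathsf B_i\mathbf z-\tr\mathsf B_i)$. After diagonalization, $h^\top Z_n$ is a weighted sum of independent centered $\chi_1^2$ variables with uniformly vanishing weights, and its variance tends to $|h|^2$. Hence $Z_n\to\mathcal N(0,I)$ in law. The expansion above also gives, uniformly in $|h|\le b$,
\[
\Bigl\|Q(\theta')-\sum_ih_i\mathsf B_i\Bigr\|_F\to0,\qquad\mathrm{KL}(\theta')\to\tfrac12|h|^2 .
\]
So $G(\theta_0+R_nh)-h^\top Z_n\to0$ in probability for each $h$. By \eqref{eq:bounds} with $p>3$, this process is tight in the space of continuous functions on $\{|h|\le b\}$. The convergence is therefore uniform, and \eqref{eq:LAN} follows.

\emph{Part (ii).} Let the true value $\theta\in\Theta$ be arbitrary. A $\|\cdot\|_n$-ball of radius $b$ is covered by $C(b/u)^3$ balls of radius $u\le b$. For $p>3$, chaining \citep[Theorem~2.2.4]{VW96} and \eqref{eq:bounds} give
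\[
\Bigl\|\sup_{\theta'\in\Theta,\ \|\theta'-\theta\|_n\le b}|G(\theta')|\Bigr\|_{L^p}\le C_pb .
\]
Since $l_n(\widehat\theta_n)\ge l_n(\theta)$, we have $G(\widehat\theta_n)\ge c\|\widehat\theta_n-\theta\|_n^2$. Markov's inequality on dyadic shells yields
\begin{equation}\label{eq:tail}
\sup_{\theta\in\Theta}\P^n_\theta\bigl(\|\widehat\theta_n-\theta\|_n>b\bigr)
\le\sum_{k\ge0}\Bigl(\frac{C_p2^{k+1}b}{c\,4^kb^2}\Bigr)^p\le C_p'b^{-p}.
\end{equation}
Thus $R_n^{-1}(\widehat\theta_n-\theta_0)$ is tight under $\P^n_{\theta_0}$. By \eqref{eq:LAN}, it maximizes $-\frac12|h-Z_n|^2+o_\P(1)$, where the error is uniform on compact sets. It therefore equals $Z_n+o_\P(1)$.

\emph{Part (iii).} The inequality is the H\'ajek--Le Cam local asymptotic minimax theorem for LAN families \citep[Section~II.12]{IH81}. For $\theta_n=\theta_0+R_nh_n$ with $h_n$ bounded, part (ii) and Le Cam's third lemma give $R_n^{-1}(\widehat\theta_n-\theta_n)\to\mathcal N(0,I)$ in law under $\P^n_{\theta_n}$. By \eqref{eq:tail}, the loss is uniformly integrable. Hence the risk of $\widehat\theta_n$ converges to $\E\,\mathsf w(Z)$, uniformly on each local neighborhood. \qed

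\end{document}
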